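\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\C}{\mathbb C}
\newcommand{\qp}{\partial}
\newcommand{\qe}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}
\title[Classification of F-cohomological field theories]{The Givental-Teleman classification of F-cohomological field theories and (bi-)flat F-manifolds in higher genus}
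\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, on the whole moduli space of stable curves, the F-cohomological field theories with unit whose genus one vector is invertible. Each of them is an explicit graph sum determined by an $R$-matrix and by a new family of tensors indexed by $2$-connected graphs. We deduce the list of all such homogeneous theories over a semisimple bi-flat F-manifold. We also show that, without semisimplicity, the double ramification hierarchy of a homogeneous theory need not carry a deformation of the generalised bi-Hamiltonian structure of its bi-flat F-manifold. This disproves the general form of a conjecture of Arsie, Buryak, Lorenzoni and Rossi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Cohomological field theories (CohFTs) were defined by Kontsevich and Manin in \cite{KM}. They are systems of cohomology classes on the moduli spaces $\Mb_{g,n}$ of stable curves which factorise at every node, separating or not, and their genus zero part is a Dubrovin-Frobenius manifold. The main structural result about them was proposed by Givental \cite{Gi} and proved by Teleman \cite{Te}. It consists of two statements:
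\begin{itemize}
\item Classification: a semisimple CohFT is obtained from its degree zero part by the action of a unique $R$-matrix.
\item Reconstruction: a homogeneous semisimple CohFT is determined by its Dubrovin-Frobenius manifold.
\end{itemize}
On the side of integrable systems, the same manifold determines a bi-Hamiltonian hierarchy of topological type through the axioms of Dubrovin and Zhang \cite{DZ}.

F-cohomological field theories (F-CohFTs) were introduced by Buryak and Rossi in \cite{BR21}. They have no metric, and they are required to factorise at separating nodes only. Their genus zero part is a flat F-manifold, which is bi-flat in the homogeneous case \cite{ABLR1}, and each of them has a double ramification hierarchy \cite{ABLR2}. Lorenzoni and Wang \cite{LW} have recently attached a generalised bi-Hamiltonian structure of hydrodynamic type to every bi-flat F-manifold, with the aim of extending the Dubrovin-Zhang-Givental-Teleman equivalence to this setting. Such an extension needs an analogue of Teleman's theorem.

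Several steps in this direction have been made. Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR1} constructed an action of $R$-matrices on F-CohFTs, given by a sum over trees, and used it to extend semisimple flat F-manifolds to all genera. This action is not transitive. Borot, Giacchetto and Umer \cite{BGU} found further symmetries and pointed out the lack of a reconstruction theorem. The closest earlier work is that of Borot, Ragni and Rossi \cite{BRR}, who obtained a reconstruction theorem on the moduli space of curves of compact type, where all nodes are separating. The difficulty on the remaining part of $\Mb_{g,n}$ is that the axioms say nothing about non-separating nodes, and it is the factorisation at these nodes that drives Teleman's induction over the boundary.

In this paper we prove the classification on the whole of $\Mb_{g,n}$. The degree zero part of an F-CohFT is a commutative algebra $(V,\circ,e)$ together with a vector $\alpha\in V$ coming from genus one. We assume only that $\alpha$ is invertible. For a CohFT this is equivalent to semisimplicity, while for an F-CohFT it puts no restriction on the algebra. Our results are the following.
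\begin{itemize}
\item Every F-CohFT with unit and invertible $\alpha$ is uniquely of the form $R.c^\Phi$ (Theorem \ref{main}). Here $c^\Phi$ is an explicit sum over sets of non-separating nodes, and $\Phi$ is a family of tensors, one for each rooted $2$-connected graph, subject only to the linear equations \eqref{adm}. In particular, all these theories consist of tautological classes.
\item For a semisimple algebra, $R.c^\Phi$ is homogeneous exactly when $R$ satisfies Teleman's recursion and $\Phi$ satisfies one more linear equation, which involves only the canonical coordinates (Theorem \ref{hom}). The homogeneous theories with given genus zero part and given $\alpha$ therefore form a vector space. This space is infinite-dimensional when $\dim V\geq 2$ and the canonical coordinates are distinct.
\item Every non-semisimple algebra carries a homogeneous theory of this kind whose double ramification hierarchy is compatible with no deformation of the structure of \cite{LW} (Theorem \ref{nobh}). Hence the recursion conjectured in \cite{ABLR2}, and its bi-Hamiltonian interpretation suggested in \cite{LW}, do not hold for all homogeneous F-CohFTs.
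\end{itemize}

On curves all of whose components have large genus we follow Teleman's method, and we claim no novelty for the part of the first two results which is visible on curves of compact type. The new ingredients are the tensors $\Phi$ and the treatment of components of small genus. We use the unit to attach curves of large genus at moving points, and we use the zeros of quadratic differentials to place such points on all components at once.

\section{F-cohomological field theories and flat F-manifolds}
\subsection{F-cohomological field theories}
Cohomology is taken with complex coefficients, and a class of degree $k$ is an element of $H^{2k}$. The markings of $\Mb_{g,n+1}$ are numbered $0,\dots,n$. We call $0$ the output and the others the inputs. The map forgetting the last marking is denoted by $\pi$.

\begin{definition}[\cite{BR21,ABLR1}]
An F-CohFT on a finite-dimensional vector space $V$ with unit $e\in V$ is a system of multilinear maps
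\[
(v_1,\dots,v_n)\mapsto c_g(v_1,\dots,v_n)\in V\otimes H^{\mathrm{even}}(\Mb_{g,n+1}),\qquad 2g-1+n>0,
\]
with the following properties.
\begin{itemize}
\item[(i)] They are equivariant under permutations of the inputs.
\item[(ii)] For $I\sqcup J=\{1,\dots,n\}$, let $\gl\colon\Mb_{g_1,|I|+2}\times\Mb_{g_2,|J|+1}\to\Mb_{g_1+g_2,n+1}$ glue the last input of the first curve to the output of the second. Then
\[
\gl^*c_{g_1+g_2}(v_I,v_J)=c_{g_1}\big(v_I,c_{g_2}(v_J)\big).
\]
\item[(iii)] $c_g(v_1,\dots,v_n,e)=\pi^*c_g(v_1,\dots,v_n)$ and $c_0(v,e)=v$.
\end{itemize}
\end{definition}

\subsection{The topological part}
The formula $v_1\circ v_2=c_0(v_1,v_2)$ defines a commutative associative product with unit $e$. Let $\alpha\in V$ be the degree zero part of the class $c_1$ without inputs. By (ii), the degree zero part of $c$ is the F-CohFT
\begin{equation}\label{top}
\omega_g(v_1,\dots,v_n)=\alpha^g\circ v_1\circ\dots\circ v_n.
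\end{equation}
We call $(V,\circ,e,\alpha)$ the \emph{topological part} of $c$, and we call $c$ \emph{invertible} if $\alpha$ is invertible. When a vector is used as an operator, it stands for multiplication by that vector.

\subsection{Homogeneous theories and bi-flat F-manifolds}
Let $\Deg$ be the operator which multiplies a class of degree $k$ by $k$.
\begin{definition}[\cite{ABLR1}]
Let $Q\in\End(V)$ with $Qe=0$, let $r\in V$ and let $\gamma\in\C$. An F-CohFT is homogeneous of type $(Q,r,\gamma)$ if
\begin{equation}\label{homdef}
(\Deg+Q-\gamma g)\,c_g(v)-\sum_{i=1}^n c_g(v_1,\dots,Qv_i,\dots,v_n)+\pi_*c_g(v,r)=0
\end{equation}
for all $g$ and all $v=(v_1,\dots,v_n)$.
\end{definition}
The integrals of the genus zero classes of an F-CohFT define a formal flat F-manifold at the origin of $V$. In the homogeneous case it has the Euler vector field $E(w)=(\Id-Q)w+r$. Where $E$ is invertible it is bi-flat, with
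\begin{equation}\label{dual}
X*Y=E^{-1}\circ X\circ Y,\qquad \nabla^*_XY=\nabla_XY-\nabla_{X*Y}E.
\end{equation}
If $V$ is semisimple, the eigenvalues of $r$ are the canonical coordinates of the origin.

\subsection{The action of $R$-matrices}
For $T\in z^2V[[z]]$ put
\[
(Tc)_g(v)=\sum_{m\geq0}\frac1{m!}\,\pi_{m*}\,c_g\big(v,T(\psi_{n+1}),\dots,T(\psi_{n+m})\big),
\]
where $\pi_m$ forgets the last $m$ markings. For $R\in\Id+z\End(V)[[z]]$, the class $Rc$ is a sum over stable trees, weighted by the inverse orders of their automorphism groups. Each tree is oriented towards the output. One places $c$ at the vertices, $R^{-1}(\psi_i)$ on the inputs, $R(-\psi_0)$ on the output and
\begin{equation}\label{edge}
W(z,z')=\frac{\Id-R^{-1}(z)R(-z')}{z+z'}
\end{equation}
on each edge, and pushes the composition forward to $\Mb_{g,n+1}$. Here $z$ and $z'$ are the $\psi$-classes of the two half-edges, $z$ being the one nearer to the output.

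\begin{theorem}[\cite{ABLR1}]\label{action}
Let $c$ be an F-CohFT and put $T_R(z)=z\big(e-R^{-1}(z)e\big)$. Then $T_Rc$ satisfies {\rm(i)} and {\rm(ii)}, and $R.c:=R(T_Rc)$ is an F-CohFT with the same topological part as $c$.
\end{theorem}

\section{Stable cohomology of moduli spaces of curves}
\subsection{Boundary strata}
For a stable graph $\Gamma$ we write $\Mb_\Gamma=\prod_p\Mb_{g_p,n_p}$ and $\M_\Gamma=\prod_p\M_{g_p,n_p}$, where $p$ runs over the vertices. The gluing map defined on $\Mb_\Gamma$ is denoted by $\xi_\Gamma$. Its normal bundle has Euler class
\[
\eu_\Gamma=\prod_{\text{edges }\{h,h'\}}(-\psi_h-\psi_{h'}).
\]
The disjoint union of the stacks $[\Mb_\Gamma/\Aut\Gamma]$ parametrises stable curves with a chosen set of nodes. We use the intersection formula for strata from \cite[Appendix A]{GP}.

The $\kappa$-classes are those of \cite{AC}. They restrict additively to the boundary, and $\pi^*\kappa_k=\kappa_k-\psi_{n+1}^k$. For a polynomial $f$ in the $\psi$-classes put $D_if=(f-f|_{\psi_i=0})/\psi_i$. If $\sigma_i$ is the section of $\pi$ given by the $i$-th marking, then for every class $\zeta$
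\begin{equation}\label{comp}
\pi^*f=f-\sum_i\sigma_{i*}D_if,\qquad \pi_*(f\zeta)=f\,\pi_*\zeta+\sum_iD_if\cdot\sigma_i^*\zeta .
\end{equation}

\subsection{Strata of large genus}
\begin{theorem}[\cite{Ha,Lo,MW}]\label{stable}
For every $k$ there is an integer $g(k)\geq2$ such that the map
\[
\C[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_m]\to H^*(\M_{g,m})
\]
is bijective in cohomological degrees at most $2k$, for all $g\geq g(k)$ and all $m\geq0$.
\end{theorem}

Fix $k$ and $g_0\geq g(k)$. A stable graph is \emph{$g_0$-large} if all its vertices have genus at least $g_0$. For such a graph $\Gamma$, the pull-back to $\M_\Gamma$ of a class $\zeta$ of degree $k$ is a well-defined polynomial $\zeta_\Gamma$ in the $\kappa$-classes of the vertices and the $\psi$-classes of the half-edges and legs. Curves with $g_0$-large dual graph form an open substack $U(g_0)$. The next lemma is the mechanism behind \cite{Te}.

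\begin{lemma}\label{large}
Let $\zeta\in H^{2k}(\Mb_{g,m})$.
\begin{itemize}
\item[(1)] Let $a=\{h,h'\}$ be an edge of a $g_0$-large graph $\Gamma$. Then
\[
\zeta_\Gamma\equiv\zeta_{\Gamma/a}\pmod{\psi_h+\psi_{h'}}.
\]
Here each $\kappa$-class of the vertex obtained by contracting $a$ is replaced by the sum of the corresponding classes of the vertices above it.
\item[(2)] If $\zeta_\Gamma=0$ for all $g_0$-large $\Gamma$, then $\zeta$ vanishes on $U(g_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The polynomial $\zeta_{\Gamma/a}$ defines a class on $\Mb_{\Gamma/a}$, and its difference with $\xi_{\Gamma/a}^*\zeta$ vanishes on $\M_{\Gamma/a}$. By the Gysin sequence, the restriction of this difference to a stratum of codimension one is a multiple of the Euler class of the normal bundle.

(2) Suppose that $\zeta$ vanishes on the curves of $U(g_0)$ with fewer than $j$ nodes. On the curves with at most $j$ nodes it is then the push-forward of classes $y_\Gamma$ from the strata with $j$ nodes, and $\zeta_\Gamma=\eu_\Gamma\,y_\Gamma$. This is an identity of polynomials by Theorem \ref{stable}, so $y_\Gamma=0$. The claim follows by induction on $j$.
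\end{proof}

\section{Main results}
In this section $(V,\circ,e)$ is a finite-dimensional commutative associative algebra with unit, $\alpha\in V$ is invertible, and $\omega$ is given by \eqref{top}.

\subsection{Sums over non-separating nodes}
Graphs may have loops and multiple edges. A \emph{bridge} is an edge whose removal disconnects the graph.

\begin{definition}
A block is a connected graph $B$, with at least one edge and with a distinguished vertex called the root, which has no bridge and is not a union of two subgraphs that have at least one edge each and meet in a single vertex.

A block system $\Phi$ assigns to every block $B$, compatibly with isomorphisms of blocks, a multilinear map
\[
(x_p)_p\mapsto\Phi_B\big((x_p)_p\big)\in V[[\psi_h]].
\]
It has one argument $x_p\in V$ for each non-root vertex $p$ and one variable $\psi_h$ for each half-edge $h$. The degree of a term of $\Phi_B$ is its degree in the $\psi_h$ plus the number of edges of $B$. The part of $\Phi$ of degree $k$ is denoted by $\Phi^{(k)}$.
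\end{definition}

Thus a block is either a single loop or a rooted $2$-connected graph with at least two edges. It carries no genera and no legs. The block systems of a given degree form a finite-dimensional vector space.

Let $a=\{h,h'\}$ be an edge of $B$, and let $B_a$ be the block obtained by subdividing $a$ with a new vertex $q$. For $r\in V$ put
\begin{equation}\label{S}
S_{r,a}\Phi_B=\Phi_{B_a}\big|_{x_q=r,\ \psi=0\text{ at }q}+r_hD_h\Phi_B+r_{h'}D_{h'}\Phi_B .
\end{equation}
Here $r_h$ multiplies by $r$ the argument at the vertex of $h$, or the value of the map if this vertex is the root. We also define a block system $S_r\Phi$ by $(S_r\Phi)_B=\sum_aS_{r,a}\Phi_B$. The operator $S_r$ lowers the degree by one.

\begin{definition}
A block system is admissible if
\begin{equation}\label{adm}
S_{e,a}\Phi_B=0\quad\text{for all blocks $B$ and all edges $a$ of $B$.}
\end{equation}
\end{definition}
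These equations are linear, and $\Phi$ is admissible if and only if every $\Phi^{(k)}$ is.

Let $\Gamma$ be a stable graph without bridges, with legs $0,\dots,n$, and let $o$ be the vertex carrying the output. The edges of $\Gamma$ are partitioned into maximal blocks, which are attached to one another in a tree-like way. We root each of them at its vertex nearest to $o$. Every vertex other than $o$ is then a non-root vertex of exactly one block. Hence the formula
\begin{equation}\label{rec}
x_p=\alpha^{g_p}\circ\prod_{\text{inputs $i$ at $p$}}v_i\ \circ\prod_{\text{blocks $B$ with root $p$}}\Phi_B\big((x_q)_{q\in B\setminus p}\big)
\end{equation}
defines the $x_p$ recursively. We put $\Cont_\Gamma(v)=x_o$ and
\begin{equation}\label{cPhi}
c^\Phi_g(v_1,\dots,v_n)=\sum_{\Gamma\text{ without bridges}}\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Cont_\Gamma(v_1,\dots,v_n).
\end{equation}
The graph without edges contributes $\omega$.

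\begin{proposition}\label{exist}
For every block system, $c^\Phi$ satisfies {\rm(i)} and {\rm(ii)}. If $\Phi$ is admissible, then $c^\Phi$ is an F-CohFT.
\end{proposition}
\begin{proof}
Property (i) is clear. The sum \eqref{cPhi} is a push-forward from the stack of curves with a chosen set of non-separating nodes. The node created by $\gl$ is separating, so this stack is transverse to $\gl$. A set of non-separating nodes of the glued curve is a pair of such sets on the two pieces. If the pair has graphs $\Gamma_1$ and $\Gamma_2$, then $\Gamma$ is obtained by merging the root of $\Gamma_2$ with the vertex of $\Gamma_1$ that carries the last input. The rooted blocks of $\Gamma$ are those of $\Gamma_1$ and $\Gamma_2$, and \eqref{rec} gives
\[
\Cont_\Gamma(v_I,v_J)=\Cont_{\Gamma_1}\big(v_I,\Cont_{\Gamma_2}(v_J)\big).
\]
This proves (ii).

Now consider a graph contributing to $c^\Phi_g(v,e)$. If it remains stable after the last leg is removed, giving a graph $\Gamma$, then its contribution is $\Cont_\Gamma(v)$. Otherwise the last leg lies on a trivalent vertex of genus zero. As there are no bridges, the graph is then the graph $\Gamma_a$ obtained by inserting this vertex in an edge $a$ of some $\Gamma$. Applying the first formula of \eqref{comp} at each vertex, we obtain
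\begin{equation}\label{unit}
c^\Phi_g(v,e)-\pi^*c^\Phi_g(v)=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_a\xi_{\Gamma_a*}\Cont_{\Gamma,a}(v).
\end{equation}
Here $\Cont_{\Gamma,a}$ is $\Cont_\Gamma$ with $S_{e,a}\Phi_B$ in place of $\Phi_B$ on the block containing $a$. So \eqref{adm} implies (iii).
\end{proof}

\begin{remark}
An admissible system of degree one is a vector attached to the loop. In degree two it consists of an arbitrary $\varphi\in\End(V)$ on the block with two parallel edges, together with $-\frac12\varphi(e)(\psi_h+\psi_{h'})$ on the loop. Any system which does not depend on the $\psi_h$, and vanishes when $e$ is placed at a bivalent non-root vertex, is admissible. In particular, the admissible systems form an infinite-dimensional space already for $V=\C$.
\end{remark}

\subsection{Components of small genus}
We now prove two lemmas which do not involve field theories. Fix $k$ and $g_*\geq g(k)$, and let $m\geq1$. An irreducible component of a curve is \emph{small} if its geometric genus is less than $g_*$.

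Let $\mathcal C^K_{g,m}$ be the $K$-th fibre power of the universal curve over $\Mb_{g,m}$. It parametrises stable curves with points $y_1,\dots,y_K$, which may coincide. We consider two smooth open substacks:
\begin{itemize}
\item $Y^K_{g,m}\subset\mathcal C^K_{g,m}$, where no $y_j$ is a node or a marking, and every small component contains some $y_j$;
\item $Z^K_{g,m}\subset\mathcal C^K_{g,m+1}$, where no $y_j$ is a node or one of the first $m$ markings, and every small component contains some $y_j$ or the last marking.
\end{itemize}
Regarding $y_{K+1}$ as a marking, we have
\begin{equation}\label{incl}
Y^0_{g,m}=U(g_*),\qquad\pi^{-1}\big(U(g_*)\big)\subset Z^0_{g,m},\qquad Y^{K+1}_{g,m}\subset Z^K_{g,m}.
\end{equation}
We say that a class on the moduli space vanishes on one of these stacks if its pull-back does.

\begin{lemma}\label{tail}
Let $G>\max(g,g_*)$. Suppose that $\zeta\in H^{2k}(\Mb_{g+G,m})$ vanishes on $Y^K_{g+G,m}$ and that its pull-back to $\Delta=\Mb_{g,m+1}\times\M_{G,1}$ has the form $\zeta'\otimes1$. Then $\zeta'$ vanishes on $Z^K_{g,m}$.
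\end{lemma}
\begin{proof}
Since $G>g$, the tail of genus $G$ of a glued curve is uniquely determined. So $\Delta$ is a smooth closed divisor in an open substack $X\subset\Mb_{g+G,m}$. Its normal bundle has Euler class $\eu=-\psi-\psi'$, where $\psi$ and $\psi'$ come from the two factors. Contracting the tail to its point of attachment defines a proper map
\[
\varpi\colon\mathcal C^K_{g+G,m}\big|_\Delta\to\mathcal C^K_{g,m+1}\times\M_{G,1}.
\]
Put $\mathcal Z=Z^K_{g,m}\times\M_{G,1}$ and
\[
\mathcal D=\varpi^{-1}(\mathcal Z),\qquad\mathcal Y=\mathcal D\cup Y^K_{g+G,m}\big|_{X\setminus\Delta}.
\]

We claim that $\mathcal Y$ is open in $\mathcal C^K_{g+G,m}$. Deform a point of $\mathcal D$ slightly, so that the node on the tail is smoothed. The points $y_j$ stay away from the markings and from the other nodes. The component to which the tail was attached becomes part of a component of genus at least $G$. So any small component of the deformed curve comes from other small components, and therefore contains some $y_j$. This proves the claim.

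We now work in Borel-Moore homology (see \cite[Section 19.1]{Fu}). The class $\zeta\cap[\mathcal Y]$ vanishes on $\mathcal Y\setminus\mathcal D$, so it is the image of a class $b$ on $\mathcal D$. The family $\mathcal Y\to X$ is flat with reduced fibres. Taking the cap product with the Thom class of $\Delta\subset X$, we therefore obtain
\[
(\zeta'\otimes1)\cap[\mathcal D]=\eu\cap b .
\]
The map $\varpi$ is an isomorphism on the component of $\mathcal D$ where all the $y_j$ lie on the curve of genus $g$, and it lowers the dimension of the other components. Hence $\varpi_*[\mathcal D]=[\mathcal Z]$. By the projection formula and Poincar\'e duality on the smooth stack $\mathcal Z$, the class $\zeta'\otimes1$ is a multiple of $\psi+\psi'$ in $H^{2k}(\mathcal Z)$.

In cohomological degrees at most $2k$, the ring $H^*(\mathcal Z)$ is the polynomial ring over $H^*(Z^K_{g,m})$ in $\psi'$ and the $\kappa$-classes of the tail. Substituting $\psi'=-\psi$ shows that $\zeta'$ vanishes on $Z^K_{g,m}$.
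\end{proof}

\begin{lemma}\label{quad}
For $K=4g-4+2m$, the pull-back $H^*(\Mb_{g,m})\to H^*(Y^K_{g,m})$ is injective.
\end{lemma}
\begin{proof}
Let $\omega_{\log}$ be the dualising sheaf twisted by the markings, and let $\mathcal Q\to\Mb_{g,m}$ be the vector bundle with fibres $H^0(C,\omega_{\log}^{\otimes2})$. The square of the residue trivialises $\omega_{\log}^{\otimes2}$ at every node and every marking. Let $\mathcal Q^+\subset\mathcal Q$ consist of the sections whose values at all these points have positive real part. This set is open, because the locus of nodes and markings is proper over $\Mb_{g,m}$.

The fibres of $\mathcal Q^+$ are convex. They are also non-empty. Indeed, if $\Sigma$ is the divisor of special points on a component $C'$ of the normalisation, then $H^1\big(C',\omega_{C'}^{\otimes2}(\Sigma)\big)=0$ by stability, so the values at $\Sigma$ can be prescribed. Averaging local sections over automorphism groups and using a partition of unity, we obtain a continuous section of $\mathcal Q^+\to\Mb_{g,m}$. So the pull-back to $\mathcal Q^+$ is injective.

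Every component of $C$ contains a special point, so an element of $\mathcal Q^+$ does not vanish identically on any component. It has $K$ zeros counted with multiplicity, none of them special, and at least one on each component, since $\omega_{\log}$ is ample. Let $\widetilde{\mathcal Q}$ be the space of elements of $\mathcal Q^+$ with an ordering of their zeros. Then $\mathcal Q^+$ is the quotient of $\widetilde{\mathcal Q}$ by the symmetric group, so $H^*(\mathcal Q^+)\to H^*(\widetilde{\mathcal Q})$ is injective. The map $\widetilde{\mathcal Q}\to\Mb_{g,m}$ factors through $Y^K_{g,m}$, which gives the assertion.
\end{proof}

\subsection{First order deformations}
\begin{definition}
A cocycle of degree $k\geq1$ is a system of equivariant multilinear maps $\delta_g(v_1,\dots,v_n)\in V\otimes H^{2k}(\Mb_{g,n+1})$ such that
\begin{equation}\label{coc}
\gl^*\delta_{g_1+g_2}(v_I,v_J)=\delta_{g_1}\big(v_I,\omega_{g_2}(v_J)\big)+\omega_{g_1}\big(v_I,\delta_{g_2}(v_J)\big).
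\end{equation}
It is called unital if $\delta_g(v,e)=\pi^*\delta_g(v)$.
\end{definition}

There are two sources of cocycles. For $\rho\in\End(V)$, the degree $k$ part $\delta^\rho$ of $(\Id+\rho z^k).\omega$ is a unital cocycle. Its restriction to $\M_{g,n+1}$ is
\begin{equation}\label{drho}
(-\psi_0)^k\rho\big(\omega_g(v)\big)-\sum_{i=1}^n\psi_i^k\,\omega_g(v_1,\dots,\rho v_i,\dots,v_n)+\kappa_k\,\rho(e)\circ\omega_g(v).
\end{equation}
For a block system $\varphi$ of degree $k$, the degree $k$ part $\delta^\varphi$ of $c^\varphi$ is a cocycle, which is unital if $\varphi$ is admissible. It is the sum of the terms of \eqref{cPhi} in which $\Gamma$ is a single block.

In this subsection we write $x_p=\alpha^{g_p}\circ\prod_{i\text{ at }p}v_i$. Since $\alpha$ is invertible, $x_p$ takes arbitrary values as soon as $p$ carries an input. Suppose that $\varphi$ vanishes on the blocks with fewer than $m$ edges and that $\Gamma$ has at most $m$ edges. The self-intersection formula gives
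\begin{equation}\label{dphi}
\delta^\varphi_\Gamma=
\begin{cases}
\eu_\Gamma\cdot x_o\circ\varphi_\Gamma\big((x_p)_{p\neq o}\big)&\text{if $\Gamma$ is a block,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{indep}
If $\delta^\rho+\delta^\varphi=0$, then $\rho=0$ and $\varphi=0$.
\end{lemma}
\begin{proof}
The coefficient of $\psi_1^k$ on $\M_{g,2}$, for large $g$, gives $\rho=0$. If $\varphi\neq0$, choose a block with the least number of edges on which it does not vanish. Give each of its vertices a large genus and one input. Then \eqref{dphi} is a non-zero polynomial, which is a contradiction.
\end{proof}

We say that a cocycle has \emph{order $m$} if, for some $g_0\geq g(k)$, we have $\delta_\Gamma=0$ for all $g_0$-large graphs $\Gamma$ with fewer than $m$ edges.

\begin{lemma}\label{smooth}
For every unital cocycle $\delta$ there is $\rho\in\End(V)$ such that $\delta-\delta^\rho$ has order $1$.
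\end{lemma}
\begin{proof}
Let $P_g(v)$ be the polynomial representing $\delta_g(v)$ on $\M_{g,n+1}$, for $g\geq g(k)$. Apply Lemma \ref{large}(1) and \eqref{coc} to a large graph with two vertices and one edge. We get
\begin{multline}\label{split}
P_{g_1+g_2}(v_I,v_J)(\kappa'+\kappa'';\psi_0,\psi_I,\psi_J)\\
=P_{g_1}\big(v_I,\omega_{g_2}(v_J)\big)(\kappa';\psi_0,\psi_I,z)+\omega_{g_1}(v_I)\circ P_{g_2}(v_J)(\kappa'';-z,\psi_J).
\end{multline}
No monomial on the right contains both a variable from $(\kappa',\psi_0,\psi_I)$ and a variable from $(\kappa'',\psi_J)$. Taking first $J=\emptyset$ and then $|J|=1$, we find that for $g\geq2g(k)$
\[
P_g(v)=A_g(v)\,\kappa_k+B_g(v)\,(-\psi_0)^k+\sum_{i=1}^nC_{g,i}(v)\,\psi_i^k .
\]
For $g_1,g_2\geq2g(k)$, the coefficient of $z^k$ in \eqref{split} reads
\begin{equation}\label{zk}
C_{g_1,|I|+1}\big(v_I,\omega_{g_2}(v_J)\big)+\omega_{g_1}(v_I)\circ B_{g_2}(v_J)=0 .
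\end{equation}
Fix one such $g_1$ and put $\rho(x)=-\alpha^{-g_1}\circ C_{g_1,1}(x)$. With $I=\emptyset$, equation \eqref{zk} gives $B_g(v)=\rho(\omega_g(v))$. With $|J|=1$ and arbitrary $g_1$ and $I$, it then gives $C_{g_1,|I|+1}(v_I,x)=-\omega_{g_1}(v_I,\rho x)$ for all $x\in V$.

By equivariance and \eqref{drho}, the cocycle $\delta-\delta^\rho$ restricts to $A'_g(v)\kappa_k$ on $\M_{g,n+1}$. It is unital, so $A'_g(v,e)\kappa_k=A'_g(v)(\kappa_k-\psi_{n+1}^k)$. Hence $A'_g=0$.
\end{proof}

\begin{lemma}\label{step}
Let $\delta$ be a cocycle of order $m\geq1$, not necessarily unital. There is a block system $\varphi$ of degree $k$, supported on the blocks with $m$ edges, such that $\delta-\delta^\varphi$ has order $m+1$.
\end{lemma}
\begin{proof}
Let $g_0$ be as in the definition of order, and let $\Gamma$ be a $2g_0$-large graph with $m$ edges. We repeatedly split a vertex into two vertices of genus at least $g_0$ joined by a bridge, and apply Lemma \ref{large}(1) and \eqref{coc} to this bridge. Note that $\delta$ vanishes on smooth curves of genus at least $g_0$.

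First split off from a vertex $p$ a new vertex of genus $g_p-g_0$ which carries all the inputs of $p$ and nothing else. Let $\Gamma_1$ be the remaining graph, in which $p$ has genus $g_0$ and a single input. Then
\[
\delta_\Gamma(\dots)\equiv\delta_{\Gamma_1}(\dots,\alpha^{-g_0}\circ x_p)
\]
modulo the sum of the two $\psi$-classes of the bridge. One of these two classes occurs on neither side, so the congruence is an equality. The right-hand side contains no class of the new vertex. Hence $\delta_\Gamma$ is independent of the $\kappa$-classes of $p$ and of the $\psi$-classes of its inputs. Doing this at every vertex in turn, we obtain
\[
\delta_\Gamma=\Theta_\Gamma\big((x_p)_p\big).
\]
Here $\Theta_\Gamma$ is a multilinear map whose values are polynomials in $\psi_0$ and the $\psi_h$. It depends only on the underlying rooted graph of $\Gamma$, and by equivariance it is compatible with isomorphisms of rooted graphs.

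Next take $g_o\geq3g_0$ and put two inputs at $o$. Split off from $o$ a vertex of genus $g_0$ carrying the output and one of these inputs. As before the congruence is an equality, and it reads
\[
\Theta_\Gamma(x\circ x_o,\dots)(\psi_0)=x\circ\Theta_\Gamma(x_o,\dots)(z'),\qquad x,x_o\in V,
\]
where $z'$ is a $\psi$-class of the bridge. So $\Theta_\Gamma$ is independent of $\psi_0$ and has the form $x_o\circ\theta_\Gamma\big((x_p)_{p\neq o}\big)$.

Suppose that $\Gamma$ is not a block. If it has a bridge, both sides of the bridge have fewer than $m$ edges, and $\delta_\Gamma=0$ by \eqref{coc}. Otherwise $\Gamma$ is a union of two subgraphs with fewer than $m$ edges which meet in one vertex. We separate them by splitting this vertex. Then \eqref{coc} shows that $\delta$ vanishes on the new graph, and Lemma \ref{large}(1) gives $\delta_\Gamma=0$ again.

Suppose that $\Gamma$ is a block. We have $\delta_{\Gamma/a}=0$ for each edge $a=\{h,h'\}$, so $\theta_\Gamma$ is divisible by each of the distinct linear forms $\psi_h+\psi_{h'}$. We may therefore put $\varphi_\Gamma=\theta_\Gamma/\eu_\Gamma$. By \eqref{dphi}, this system has the required property.
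\end{proof}

\begin{proposition}\label{linear}
Every unital cocycle of degree $k$ is equal to $\delta^\rho+\delta^\varphi$ for a unique $\rho\in\End(V)$ and a unique admissible block system $\varphi$ of degree $k$.
\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{indep}. Let $\delta$ be a unital cocycle. By Lemmas \ref{smooth} and \ref{step} there are $\rho$ and a block system $\varphi$ such that
\[
\eta=\delta-\delta^\rho-\delta^\varphi
\]
has order $k+1$. Let $g_*$ be the corresponding bound on the genera. By induction on the number of edges, $\eta_\Gamma=0$ for all $g_*$-large $\Gamma$. Indeed, if $\Gamma$ has more than $k$ edges, then Lemma \ref{large}(1) shows that $\eta_\Gamma$ is divisible by $\eu_\Gamma$, whose degree exceeds $k$. By Lemma \ref{large}(2), all the classes $\eta_g(v)$ vanish on $U(g_*)$.

For $G>\max(g,g_*)$, equation \eqref{coc} shows that $\eta_{g+G}(v)$ pulls back to $\eta_g(v,\alpha^G)\otimes1$ on $\Mb_{g,n+2}\times\M_{G,1}$. Since $\alpha$ is invertible, the Cayley-Hamilton theorem expresses $e$ as a linear combination of the powers $\alpha^G$ with $G>\max(g,g_*)$. So Lemma \ref{tail} gives the following implication for every $K\geq0$:
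\begin{equation}\label{impl}
\text{all $\eta_g(v)$ vanish on $Y^K_{g,n+1}$}\ \Longrightarrow\ \text{all $\eta_g(v,e)$ vanish on $Z^K_{g,n+1}$}.
\end{equation}

We first use this with $K=0$ to prove that $\varphi$ is admissible. Since $\delta-\delta^\rho$ is unital, we have
\[
\delta^\varphi_g(v,e)-\pi^*\delta^\varphi_g(v)=\pi^*\eta_g(v)-\eta_g(v,e).
\]
By \eqref{incl} and \eqref{impl}, this class vanishes on $\pi^{-1}(U(g_*))$. Suppose that $S_{e,a}\varphi_B\neq0$ for some $B$ and $a$, and choose such a $B$ with the least number of edges. Let $\Gamma$ be obtained from $B$ by giving each vertex genus $g_*$ and one input. The stratum of $\Gamma_a$ lies in $\pi^{-1}(U(g_*))$. By \eqref{unit} and the choice of $B$, the above class restricts on it to
\[
\psi_h\psi_{h'}\prod_{\{l,l'\}\neq a}(-\psi_l-\psi_{l'})\cdot x_o\circ S_{e,a}\varphi_B\big((x_p)_{p\neq o}\big),\qquad a=\{h,h'\}.
\]
For suitable inputs this is a non-zero polynomial of degree $k$, which contradicts Theorem \ref{stable}. So $\varphi$ is admissible, and $\eta$ is unital.

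Now $\eta_g(v,e)=\pi^*\eta_g(v)$. By \eqref{incl} and \eqref{impl}, vanishing of all the $\eta_g(v)$ on $Y^K_{g,n+1}$ implies their vanishing on $Y^{K+1}_{g,n+1}$. They vanish for $K=0$, hence for all $K$. Lemma \ref{quad} gives $\eta=0$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
Let $(V,\circ,e)$ be a finite-dimensional commutative associative algebra with unit and let $\alpha\in V$ be invertible. The map
\[
(R,\Phi)\mapsto R.c^\Phi
\]
is a bijection from the set of pairs formed by a series $R\in\Id+z\End(V)[[z]]$ and an admissible block system $\Phi$ onto the set of F-CohFTs with topological part $(V,\circ,e,\alpha)$.
\end{theorem}
\begin{proof}
The map is well defined by Proposition \ref{exist} and Theorem \ref{action}. Write $R=\sum R_jz^j$. In the formula for $R.c^\Phi$, each occurrence of $R_j$ or of $\Phi^{(j)}$ raises the degree by $j$. So the part of degree $k\geq1$ is
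\begin{equation}\label{triang}
\delta^{R_k}+\delta^{\Phi^{(k)}}+\big(\text{terms depending only on $R_j$ and $\Phi^{(j)}$ with $j<k$}\big).
\end{equation}
Injectivity follows from Lemma \ref{indep} by induction on $k$.

Let $c$ be an F-CohFT with the given topological part, and suppose that it agrees with some $R.c^\Phi$ in degrees less than $k$. Subtracting the axioms of the two theories, we see that the degree $k$ part of $c-R.c^\Phi$ is a unital cocycle. By Proposition \ref{linear} it equals $\delta^\rho+\delta^\varphi$ with $\varphi$ admissible. By \eqref{triang}, the theory $(R+\rho z^k).c^{\Phi+\varphi}$ agrees with $c$ in degrees at most $k$. Starting from $R=\Id$ and $\Phi=0$, this constructs a preimage of $c$ degree by degree.
\end{proof}

Recall that a partial CohFT \cite{LRZ} satisfies all the axioms of a CohFT with unit except the factorisation at non-separating nodes. Raising one index with the metric turns it into an F-CohFT.

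\begin{corollary}
All the classes of an invertible F-CohFT are tautological. In particular, this holds for every partial CohFT with invertible $\alpha$.
\end{corollary}
\begin{proof}
The classes \eqref{cPhi} are tautological. The action of $R$ involves only multiplication by $\psi$-classes and push-forward along gluing and forgetful maps.
\end{proof}

\begin{remark}\label{DRrem}
The terms of $R.c^\Phi$ involving $\Phi$ are pushed forward from the divisor of non-separating nodes, on which $\lambda_g$ vanishes. So the flat F-manifold, the restriction to curves of compact type and the double ramification hierarchy of $R.c^\Phi$ are those of $R.\omega$. The system $\Phi$ is the information that cannot be seen on the moduli spaces considered in \cite{BRR}. For a semisimple CohFT, $\Phi_B$ is obtained by placing Givental's bivector on every edge of $B$.
\end{remark}

\subsection{Homogeneous theories over semisimple bi-flat F-manifolds}
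We write $\Deg\Phi=\sum_kk\,\Phi^{(k)}$.

\begin{theorem}\label{hom}
Let $(V,\circ,e)$ be semisimple and let $Qe=0$. The F-CohFT $R.c^\Phi$ is homogeneous of type $(Q,r,\gamma)$ if and only if
\begin{align}
[R_{k+1},r]&=\Big(k+Q-\frac\gamma2\Big)R_k,&&k\geq0,\label{Rrec}\\
S_r\Phi^{(k+1)}&=-k\,\Phi^{(k)},&&k\geq1.\label{Prec}
\end{align}
\end{theorem}
\begin{proof}
We adapt the computation of \cite{Te} for CohFTs (see also \cite{PPZ}). Regard $c=R(Tc^\Phi)$ as a function of three independent arguments, evaluated at $T=T_R$. Its derivative makes sense in any direction $(\dot R,\dot T,\dot\Phi)$ with $\dot R\in\End(V)[[z]]$ and $\dot T\in zV[[z]]$. We claim that each term of \eqref{homdef} is such a derivative, according to the following table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\dot R&\dot T&\dot\Phi\\ \hline
\Deg c&z\qp_zR&z\qp_zT-T&\Deg\Phi\\
Qc-\sum_ic(\dots,Qv_i,\dots)&QR&0&0\\
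-\gamma g\,c&-\frac\gamma2R&-\frac\gamma2(ze-T)&0\\
\pi_*c(\dots,r)&[r,R]/z&R^{-1}r-r+r\circ T/z&S_r\Phi
\end{array}
\]
The first two rows follow at once from the definitions. For the third, the direction $\dot R=R$ multiplies $c$ by $1-n$. The direction $\dot T=ze-T$ multiplies it by $2g-1+n$, by the dilaton equation for $c^\Phi$.

For the last row we apply the second formula of \eqref{comp} at each vertex of each tree. We then add the trees in which the forgotten marking lies on a trivalent vertex of genus zero. On an input and on the output, these terms replace $R^{-1}(z)$ and $R(-z')$ by
\begin{align*}
r\,D_zR^{-1}(z)+W(z,0)\,r&=[r,R^{-1}(z)]/z,\\
\big(D_{z'}R(-z')\big)\,r+r\,W(0,z')&=-[r,R(-z')]/z'.
\end{align*}
On an edge they replace $W$ by
\begin{equation}\label{Wid}
r\,D_zW+(D_{z'}W)\,r+W(z,0)\,r\,W(0,z')
=\frac{zR^{-1}(z)[r,R(-z')]-z'[r,R^{-1}(z)]R(-z')}{zz'(z+z')}.
\end{equation}
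All three expressions are the derivatives in the direction $\dot R=[r,R]/z$.

There remains the push-forward of $(Tc^\Phi)(\dots,R^{-1}(\psi)r)$ at one vertex. The summand $R^{-1}(\psi)r-r$ is a variation of $T$. For the summand $r$ we forget the corresponding marking first. By \eqref{comp}, this gives the variation $r\circ T/z$ of $T$ and the variation $\pi_*c^\Phi(\dots,r)$ of $c^\Phi$. Finally we apply \eqref{comp} to the graphs of \eqref{cPhi}, listed as in the proof of Proposition \ref{exist}. The graphs which remain stable give the last two terms of \eqref{S}, and the graphs $\Gamma_a$ give the first. So $\pi_*c^\Phi(\dots,r)$ is the derivative of $c^\Phi$ in the direction $S_r\Phi$. This establishes the table.

In each row, $\dot T=zR^{-1}\dot RR^{-1}e$ is the derivative of $T_R$. Hence the left-hand side of \eqref{homdef} is the derivative of $R.c^\Phi$ in the direction
\[
\dot R=z\qp_zR+\frac{[r,R]}z+\Big(Q-\frac\gamma2\Big)R,\qquad\dot\Phi=(\Deg+S_r)\Phi .
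\]
Equations \eqref{Rrec} and \eqref{Prec} say that $\dot R=0$ and $\dot\Phi=0$, so they are sufficient.

Conversely, suppose that this derivative vanishes, and put $X=\dot R(0)$. Its degree zero parts on $\Mb_{0,3}$ and $\Mb_{1,1}$ give
\begin{gather*}
X(v_1\circ v_2)-(Xv_1)\circ v_2-v_1\circ(Xv_2)+(Xe)\circ v_1\circ v_2=0,\\
X\alpha+(Xe)\circ\alpha=0 .
\end{gather*}
The first equation says that $v\mapsto Xv-(Xe)\circ v$ is a derivation, and a semisimple commutative algebra has no non-zero derivation. The second then gives $2(Xe)\circ\alpha=0$, so $X=0$. If $(\dot R,\dot\Phi)\neq0$, let $k\geq1$ be the lowest degree occurring in it. By \eqref{triang} we have $\delta^{\dot R_k}+\delta^{\dot\Phi^{(k)}}=0$, which contradicts Lemma \ref{indep}.
\end{proof}

\begin{corollary}\label{biflat}
Let $V$ be semisimple with primitive idempotents $e_1,\dots,e_N$, let $Qe=0$, and let $r=\sum u^ie_i$ with distinct $u^i$. Homogeneous F-CohFTs of type $(Q,r,\gamma)$ with topological part $(V,\circ,e,\alpha)$ exist if and only if all diagonal entries of $Q$ equal $\gamma/2$. In that case they all have the same $R$-matrix and the same genus zero part, and they are parametrised by the vector space
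\[
\mathcal H(u)=\{\Phi\text{ admissible}:(\Deg+S_r)\Phi=0\}.
\]
This space does not depend on $Q$, $\gamma$ or $\alpha$. It is zero for $N=1$ and infinite-dimensional for $N\geq2$.
\end{corollary}
\begin{proof}
The diagonal part of \eqref{Rrec} for $k=0$ is the stated condition on $Q$. When it holds, the equation with index $k$ determines the off-diagonal part of $R_{k+1}$, and the equation with index $k+1$ determines its diagonal part. So $R$ exists and is unique, and it remains to study $\mathcal H(u)$. For $N=1$ we have $S_r\Phi=0$ by \eqref{adm}, hence $\mathcal H(u)=0$.

Let $N\geq2$, and let $\mu$ be a skew-symmetric matrix with $\mu_{12}\neq0$. Let $R'$ solve \eqref{Rrec} with $\mu$ in place of $Q-\gamma/2$. The series $(R'(-z)^T)^{-1}$ solves the same recursion, so it equals $R'(z)$. Therefore the matrix $W'$ given by \eqref{edge} satisfies $W'_{ij}(z,z')=W'_{ji}(z',z)$, and the formula
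\[
\Phi_B\big((e_{i(p)})_p\big)=\sum_{i(o)=1}^Ne_{i(o)}\prod_{\text{edges }\{h,h'\}}W'_{i(h)\,i(h')}(\psi_h,\psi_{h'})
\]
defines a block system. Here $o$ is the root and $i(h)$ is the index at the vertex of $h$.

The operator $S_{r,a}$ replaces the factor on $a$ by the expression \eqref{Wid} for $R'$. For $r=e$ this is zero, so $\Phi$ is admissible. The operator $\Deg+S_r$ is the derivative in the direction $z\qp_zR'+[r,R']/z=-\mu R'$, which does not change $W'$. So $\Phi\in\mathcal H(u)$.

The equations of $\mathcal H(u)$ relate only blocks that differ by subdivision of edges. For each $j\geq3$ we may therefore keep $\Phi$ on the block with two vertices and $j$ parallel edges and on its subdivisions, and set it to zero elsewhere. The resulting elements of $\mathcal H(u)$ have disjoint supports. They are non-zero because $W'_{12}(0,0)=\mu_{12}/(u^2-u^1)$.
\end{proof}

The origin of $\mathcal H(u)$ corresponds to $R.\omega$, which is the theory attached to the bi-flat F-manifold in \cite{ABLR1}.

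\subsection{Generalised bi-Hamiltonian structures without semisimplicity}
Semisimplicity was used in Theorem \ref{hom} only to exclude derivations of $V$. We now show that such derivations obstruct the bi-Hamiltonian property.

Let $\alpha=e$ and let $Q$ be a derivation of $V$. Then $\omega$ is homogeneous of type $(Q,0,0)$. Its classes are those of the trivial CohFT multiplied by the product of the inputs. Its double ramification hierarchy \cite{ABLR2} is therefore the KdV hierarchy for a field $w$ with values in $V$:
\[
\frac{\qp w}{\qp t_{v,d}}=\qp_x\big(v\circ F_d(w)\big),\qquad v\in V,\quad d\geq0.
\]
Here $F_d=\frac{w^{d+1}}{(d+1)!}+O(\qe^2)$ are the KdV fluxes. The flow with $v=e$ and $d=1$ is
\begin{equation}\label{kdv}
w_t=w\circ w_x+\frac{\qe^2}{12}w_{xxx}.
\end{equation}

A generalised bi-Hamiltonian structure in the sense of \cite{LW} is a pair of anticommuting odd evolutionary derivations $\qp/\qp\tau_0$, $\qp/\qp\tau_1$ of square zero, acting on differential polynomials in $w$ and an odd field $\theta$. It defines matrix differential operators $P_0$, $P_1$ by $\qp w/\qp\tau_i=P_i\theta$. Consider the structure attached in \cite{LW} to the data $(E\circ,\nabla,\nabla^*+\nu*)$, where $\nu$ is a constant. In suitable odd variables, \eqref{dual} gives
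\begin{equation}\label{P01}
P_0\theta=\theta_x,\qquad P_1\theta=(E\circ\theta)_x+(Q+\nu-1)(w_x\circ\theta)=E\circ\theta_x+w_x\circ(Q+\nu)\theta .
\end{equation}
A \emph{deformation} adds terms $\qe^j(\cdots)$ of differential degree $j+1$, for $j\geq1$. Their coefficients may be functions near any point of the line $\C e$, or formal series at the origin. A flow is \emph{compatible} with the structure if it extends to $\theta$ so as to commute with both derivations.

\begin{theorem}\label{nobh}
Let $Q\neq0$ and let $\nu$ be arbitrary.
\begin{itemize}
\item[(1)] The flow \eqref{kdv} is compatible with no deformation of the structure \eqref{P01}.
\item[(2)] No deformation of the operator $P_1$ sends every flux $v\circ F_d$ to a constant linear combination of flows of the hierarchy.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\ell=w\qp_x+w_x+\frac{\qe^2}{12}\qp_x^3$ be the linearisation of \eqref{kdv}. The fields $w=ue$ with scalar $u$ are preserved by \eqref{kdv}, and on them $\ell$ is a scalar operator.

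Suppose that (1) fails, and write the extended flow as $\theta_t=M\theta$. The deformed operators satisfy $(P_i)_t+P_iM=\ell P_i$. So the formal pseudo-differential operator $\mathcal R=P_1P_0^{-1}$ satisfies $\mathcal R_t=[\ell,\mathcal R]$.

Suppose that (2) fails. Each flux solves $\theta_t=M\theta$ with $M=\qp_x^{-1}\ell\,\qp_x=w\qp_x+\frac{\qe^2}{12}\qp_x^3$, and each flow is a symmetry of \eqref{kdv}. So $(P_1)_t+P_1M-\ell P_1$ annihilates all the fluxes. On $w=ue$, its lowest term in $\qe$ is a differential operator annihilating all the $u^{d+1}v$. Such an operator is zero, because the Wronskians of $u,u^2,\dots,u^j$ are non-zero. Hence $\mathcal R=P_1\qp_x^{-1}$ satisfies $\mathcal R_t=[\ell,\mathcal R]$ on $w=ue$.

In both cases we have, on $w=ue$,
\[
\mathcal R=(u+\nu u_x\qp_x^{-1})\,\Id+u_x\qp_x^{-1}Q+O(\qe).
\]
Since $Qe=0$ and $Q\neq0$, there is a linear form on $\End(V)$ equal to $0$ on $\Id$ and to $1$ on $Q$. Applying it to $\mathcal R$, we obtain a scalar operator $\mathcal S=u_x\qp_x^{-1}+O(\qe)$ with $\mathcal S_t=[\ell,\mathcal S]$.

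Write $\mathcal S=\sum_{j,m}\qe^js_{j,m}\qp_x^{j-m}$, where $s_{j,m}$ has differential degree $m$. Take the least $m$ that occurs, so that $m\leq1$, and put $s=\sum_js_{j,m}\,p^{j-m}$. The terms of $\mathcal S_t=[\ell,\mathcal S]$ whose coefficients have differential degree $m+1$ give
\[
s_t=\Big(u+\frac{p^2}4\Big)s_x-p\,u_x\,s_p,
\]
where $s_t$ is computed from $u_t=uu_x$.

If $m=0$, then $s=f(u,p)$ is a power series in $p$ with $f(u,0)=0$, and the equation reads $f_p=pf_u/4$. This forces $f=0$, contrary to the choice of $m$. If $m=1$, then $s=u_xf(u,p)/p$ with $f(u,0)=1$, and the coefficient of $u_{xx}$ gives $pf/4=0$. This is again a contradiction.
\end{proof}

\begin{remark}
Every non-semisimple algebra has a non-zero derivation. On a local factor with maximal ideal $\mathfrak m\neq0$, take a non-zero linear map which kills the unit and $\mathfrak m^2$ and has values in the annihilator of $\mathfrak m$. The smallest example is $V=\C[y]/(y^2)$ with $Qy=y$.

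The recursion conjectured in \cite{ABLR2} for all homogeneous F-CohFTs asserts that an explicit deformation of $P_1$ has the property excluded in (2), so it fails for this example. Theorem \ref{nobh} does not concern semisimple theories. It does not concern the conjecture of \cite{BRS} on CohFTs either, which is proved in the semisimple case in \cite{BR25}, because a CohFT with invertible $\alpha$ is semisimple.
\end{remark}

\section{Conclusions}
We have determined all invertible F-CohFTs, and all homogeneous ones among them with semisimple algebra. This supplies the Givental-Teleman side of the equivalence proposed in \cite{LW}. It also shows in which form such an equivalence can hold. By Corollary \ref{biflat} and Remark \ref{DRrem}, a single double ramification hierarchy comes from a whole vector space of homogeneous theories. By Theorem \ref{nobh}, homogeneity alone does not give a generalised bi-Hamiltonian structure with the expected leading term.

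The following questions are not addressed by our arguments.
\begin{itemize}
\item The case of non-invertible $\alpha$. Invertibility is used both on the strata of large genus and in \eqref{impl}, and we make no statement without it.
\item The effect of $\Phi$ on descendant potentials. In view of \cite{BS,BLS}, one expects block systems to act on the hierarchies of \cite{ABLR1} by Miura transformations. It would be useful to write these transformations as graph sums and to determine which ones occur.
\item A criterion for the bi-Hamiltonian property. The proof of Theorem \ref{hom} attaches the derivation $v\mapsto Xv-(Xe)\circ v$ to every homogeneous invertible theory. Theorem \ref{nobh} suggests that this derivation is the obstruction in general.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AC} E.~Arbarello, M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.
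\bibitem{ABLR1} A.~Arsie, A.~Buryak, P.~Lorenzoni, P.~Rossi, \emph{Semisimple flat F-manifolds in higher genus}, Comm. Math. Phys. 397 (2023), 141--197.
\bibitem{ABLR2} A.~Arsie, A.~Buryak, P.~Lorenzoni, P.~Rossi, \emph{Flat F-manifolds, F-CohFTs, and integrable hierarchies}, Comm. Math. Phys. 388 (2021), 291--328.
\bibitem{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.
\bibitem{BGU} G.~Borot, A.~Giacchetto, G.~Umer, \emph{Symmetries of F-cohomological field theories and F-topological recursion}, Comm. Math. Phys. (2025).
\bibitem{BRR} G.~Borot, S.~Ragni, P.~Rossi, \emph{Reconstruction of F-cohomological field theories on moduli of compact type}, arXiv:2604.07270.
\bibitem{BR21} A.~Buryak, P.~Rossi, \emph{Extended $r$-spin theory in all genera and the discrete KdV hierarchy}, Adv. Math. 386 (2021), 107794.
\bibitem{BR25} A.~Buryak, P.~Rossi, \emph{Bihamiltonian structure of the DR hierarchy in the semisimple case}, Comm. Math. Phys. (2025).
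\bibitem{BRS} A.~Buryak, P.~Rossi, S.~Shadrin, \emph{Towards a bihamiltonian structure for the double ramification hierarchy}, Lett. Math. Phys. 111 (2021), 13.
\bibitem{BS} A.~Buryak, S.~Shadrin, \emph{Tautological relations and integrable systems}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024).
\bibitem{DZ} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants}, arXiv:math/0108160.
\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{Gi} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. 2001, no. 23, 1265--1286.
\bibitem{GP} T.~Graber, R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003), 93--109.
\bibitem{Ha} J.~Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.
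\bibitem{KM} M.~Kontsevich, Yu.~Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.
\bibitem{LRZ} S.-Q.~Liu, Y.~Ruan, Y.~Zhang, \emph{BCFG Drinfeld-Sokolov hierarchies and FJRW-theory}, Invent. Math. 201 (2015), 711--772.
\bibitem{Lo} E.~Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map}, J. Algebraic Geom. 5 (1996), 135--150.
\bibitem{LW} P.~Lorenzoni, Z.~Wang, \emph{Generalised (bi-)Hamiltonian structures of hydrodynamic type and (bi-)flat F-manifolds}, arXiv:2604.12819.
\bibitem{MW} I.~Madsen, M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.
\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.
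\bibitem{Te} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.
\end{thebibliography}

\end{document}
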